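\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Circ}{\mathbb R/2\pi\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf\Large From a partial fraction identity to the hydrodynamic limit\\ of the maximal entropy exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\small {\bf Abstract.} We give a short proof of Offret's hydrodynamic limit for the \emph{Maximal Entropy Simple Symmetric Exclusion Process} (MESSEP) with $N\sim\alpha L$ particles on a ring of $L$ sites. The jump probabilities are the residues of a single rational function. Its Taylor coefficients show that the drifts of the moments of the density form an exactly closed, triangular system. Doob's inequality and Gronwall's lemma then give the theorem, for arbitrary and possibly random initial profiles. No spectral decomposition or representation theory is needed.

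The convergence obtained is locally uniform in time. We also show that the limiting flux is bounded at positive times, so that the nonlocal conservation law holds in the sense of distributions.}

{\small\tableofcontents}

\section{Introduction}

Among the Markov chains that move along the edges of a finite connected graph, one produces entropy at the highest rate. It is called the \emph{Maximal Entropy Random Walk} \cite{BDLW}. If $A$ is the adjacency matrix, $\rho$ its spectral radius and $\psi$ its Perron--Frobenius eigenvector, this chain has kernel
\begin{equation}\label{eq:merw}
P(\xi,\eta)=A(\xi,\eta)\,\frac{\psi(\eta)}{\rho\,\psi(\xi)}.
\end{equation}
When the vertices are the configurations of $N$ particles with exclusion on a ring of $L$ sites, one obtains the MESSEP. Offret \cite{Offret} determined its macroscopic evolution by means of Schur polynomials and characters of the symmetric group. The purpose of this paper is to reach the same result by elementary means.

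\subsection{Overview of the main results and ideas}

\noindent
{\bf 1.} The result in question is the main theorem of \cite{Offret}, numbered 4.1 there. Here is a condensed form. The full statement is Theorem~\ref{thm:main}.

\begin{theo}
Let $N/L\to\alpha\in(0,1)$. If the initial empirical measure converges in probability to a possibly random density, then the empirical measure at time $L^2t$ converges in probability to a density $f(t,x)$, which is a weak solution of
\begin{equation}\label{eq:pde}
\partial_t f+\frac{1}{\alpha\sin(\pi\alpha)}\,\partial_x\mathcal J_\alpha f=0,
\qquad
\mathcal J_\alpha f=\sin(2\pi^2\alpha f)\,\sinh(2\pi^2\alpha\,\mathcal Hf),
\end{equation}
where $\mathcal H$ is the Hilbert transform. Equivalently, its moment generating function $g(t,z)$ is the unique solution, for $t\ge0$ and $z$ in the open unit disk $\D$, of
\begin{equation}\label{eq:burgers}
\partial_t g+z\,\mathcal V_\alpha(g)\,\partial_z g=0,
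\qquad
\mathcal V_\alpha(w)=2\pi^2\,\frac{\sin(\pi\alpha(1+2w))}{\sin(\pi\alpha)}.
\end{equation}
\end{theo}

\noindent
{\bf 2.} The proof rests on the fact that \eqref{eq:burgers} is already visible in one step of the chain. Write it in conservation form:
\begin{equation}\label{eq:F}
\partial_t g=z\,\partial_z\big[F_\alpha(g)\big],
\qquad
F_\alpha(w)=\frac{\pi}{\alpha\sin(\pi\alpha)}\cos(\pi\alpha(1+2w)),
\qquad F_\alpha'=-\mathcal V_\alpha .
\end{equation}
Spread each particle uniformly over its lattice cell, and let $M_n$ be the $n$th moment of the resulting density. We show in Proposition~\ref{prop:drift} that, for every configuration,
\begin{equation}\label{eq:intro}
L^2\,(PM_n-M_n)=\left(\frac{\sin(\pi n/L)}{\pi n/L}\right)^{2} n\,[z^n]\,F_{N/L}\Big(\sum_{j\ge1}M_jz^j\Big),
\end{equation}
where $[z^n]$ extracts a Taylor coefficient. Up to a factor tending to $1$, this is the $n$th coefficient of \eqref{eq:F}. The right-hand side involves only $M_1,\dots,M_n$, so the hydrodynamic limit reduces to the approximation of a Markov chain by an ordinary differential equation in $\mathbb C^n$.

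\medskip

\noindent
{\bf 3.} Section~\ref{sec:model} describes the model and states \eqref{eq:intro}. Section~\ref{sec:hydro} contains the main statements. The proofs are in Sections~\ref{sec:proof2} and~\ref{sec:proof3}, and use no result of \cite{Offret}.

\subsection{Related results and perspectives}

\noindent
{\bf 1.} The proof in \cite{Offret} also works with moments, but it computes their expectations and variances at time $L^2t$. This requires the diagonalization of $P$, a new identity for hook characters and, for the variance, rational Schur functions and the Littlewood--Richardson rule. Equation \eqref{eq:burgers} is then extracted from a sum over partitions. Here the equation comes first, and the variance computation is replaced by the remark that one jump changes $M_n$ by $\mathcal O(L^{-2})$. We do not revisit the low-density limit or the regularity theory of \cite{Offret}.

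\medskip

\noindent
{\bf 2.} In continuous time, the model is known as the symmetric Dyson exclusion process. It goes back to \cite{Spohn,PSS}, and the product form of its rates is well known. Zahra, Dubail and Sch\"utz \cite{ZDS1} conjectured \eqref{eq:pde} for it and noted the complex form \eqref{eq:F}. In \cite{ZDS2} they obtained determinantal formulas by free fermions and Lagrange interpolation, and derived the macroscopic profile for a packed block.

\medskip

\noindent
{\bf 3.} The closest earlier argument is Huang's law of large numbers for nonintersecting Poisson walks on $\mathbb Z$ \cite{Huang}, developed further in the dynamical loop equations of Gorin and Huang \cite{GH}. We borrow from there the idea of closing the action of the generator by a residue identity and treating the remainder as a martingale. Reading transition probabilities as residues goes back at least to Kerov \cite{Kerov}, and the expansion we use is classical in the theory of Macdonald operators \cite[III.2 and VI.3]{Macdonald}. The Doob--Gronwall scheme is standard \cite{DN}.

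In \cite{Huang}, the stochastic equation for the Stieltjes transform is analysed along complex characteristics. What we add is that, on the ring, the moments obey the exact triangular system \eqref{eq:intro}. The convergence proof therefore needs neither characteristics nor a tightness argument.

\medskip

\noindent
{\bf 4.} It is asked in \cite[Section~1.2]{Offret} whether the totally asymmetric chain of \cite{GLT} has, after centering, the same limiting equation. Our proof applies to that chain as well, and Remark~\ref{rem:asym} shows that the answer is no.

\section{Model and preliminary results}\label{sec:model}

\subsection{The MESSEP on the ring}

Let $L\ge3$ and $1\le N\le L-1$, and put $\eps=\pi/L$ and $\alpha_L=N/L$. A configuration is a set $\xi=\{\theta_1,\dots,\theta_N\}$ of distinct $L$th roots of unity $\theta_k=e^{ix_k}$. The move $(k,\pm)$ replaces $\theta_k$ by $e^{\pm2i\eps}\theta_k$, and is allowed if that site is empty. The allowed moves are the edges of a connected graph. The MESSEP $(\Xi(\ell))_{\ell\ge0}$ is the Markov chain \eqref{eq:merw} on this graph.

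Throughout the paper, $q$ stands for $e^{\pm i\eps}$, with the sign of the move under consideration. Set
\begin{equation}\label{eq:a}
a_k^\pm=\prod_{j\ne k}\frac{q\theta_k-q^{-1}\theta_j}{\theta_k-\theta_j}.
\end{equation}

\begin{prop}\label{prop:kernel}
One has $\rho=2\sin(N\eps)/\sin\eps$, and the MESSEP performs the move $(k,\pm)$ with probability $a_k^\pm/\rho$. This quantity is zero when the move is not allowed.
\end{prop}

\subsection{An exact equation for the moments}

To a configuration $\xi$ we attach the probability density on $\Circ$
\begin{equation}\label{eq:step}
f_\xi=\frac{1}{2\pi\alpha_L}\sum_{k=1}^N\mathbf 1_{[x_k-\eps,\,x_k+\eps)}.
\end{equation}
The cells are disjoint, so $0\le f_\xi\le 1/(2\pi\alpha_L)$. For $n\ge1$, its moments are
\[
M_n(\xi)=\int_0^{2\pi}e^{inx}f_\xi(x)\,dx=\frac{\kappa_n}{N}\sum_{k=1}^N\theta_k^n,
\qquad\text{with}\quad \kappa_n=\frac{\sin(n\eps)}{n\eps}.
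\]
They satisfy $|M_n|\le1$. The next lemma links them to the jump probabilities.

\begin{lem}\label{lem:partial}
Let $S(z)=\pi\alpha_L\big(1+2\sum_{n\ge1}M_n(\xi)z^n\big)$. For both signs and all $z\in\D$,
\begin{equation}\label{eq:partial}
e^{\pm iS(z)}=\prod_{k=1}^N\frac{q-\theta_kz}{1-q\theta_kz}
=q^{-N}+(q-q^{-1})\sum_{k=1}^N\frac{a_k^\pm}{1-q\theta_kz}.
\end{equation}
\end{lem}

For $\alpha\in(0,1)$ and a sequence $m=(m_j)_{j\ge1}$, define with the function $F_\alpha$ of \eqref{eq:F}
\begin{equation}\label{eq:b}
b_n^\alpha(m)=n\,[z^n]\,F_\alpha\Big(\sum_{j\ge1}m_jz^j\Big)=-2\pi^2n\,m_n+Q_n^\alpha(m_1,\dots,m_{n-1}).
\end{equation}
The second equality comes from expanding $F_\alpha$ at $0$, where $F_\alpha'(0)=-2\pi^2$. Here $Q_1^\alpha=0$, and $Q_n^\alpha$ is a polynomial whose coefficients are smooth in $\alpha$.

\begin{prop}\label{prop:drift}
For every $n\ge1$ and every configuration, $L^2(PM_n-M_n)=\kappa_n^2\,b_n^{\alpha_L}(M)$.
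\end{prop}

\section{Hydrodynamic limit: main results}\label{sec:hydro}

\subsection{Preliminaries}

From now on $L\to\infty$ and $\alpha_L\to\alpha\in(0,1)$. As in \cite{Offret}, the angles are interpolated linearly between integer times, and the empirical measure is
\[
\upsilon_{L,N}(t,dx)=\frac1N\sum_{k=1}^N\delta_{x_k(L^2t)}(dx).
\]
Random measures are said to converge in probability if their integrals against each continuous function do. If $\omega_\varphi$ is the modulus of continuity of $\varphi$, then for all $t\ge0$
\begin{equation}\label{eq:compare}
\left|\int\varphi\,d\upsilon_{L,N}(t)-\int\varphi\,f_{\Xi(\lfloor L^2t\rfloor)}\,dx\right|\le\omega_\varphi(3\eps).
\end{equation}

A \emph{density} is a probability density on $\Circ$ with respect to $dx$. Its moments are $m_n=\int e^{inx}f(x)\,dx$, and its generating function is $g(z)=\sum_{n\ge1}m_nz^n$. The Hilbert transform $\mathcal H$ multiplies $e^{inx}$ by $-i\operatorname{sgn}(n)$. For $0\le r<1$, the Poisson smoothing $\Pi_r$ multiplies $e^{inx}$ by $r^{|n|}$. It is the convolution with a positive kernel of mass one. Since $2\pi\,\Pi_rf=\sum_{n\in\mathbb Z}r^{|n|}m_ne^{-inx}$, we have
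\begin{equation}\label{eq:uv}
\pi\alpha\big(1+2g(re^{-ix})\big)=u-iv,
\qquad u=2\pi^2\alpha\,\Pi_rf(x),\quad v=2\pi^2\alpha\,\mathcal H\Pi_rf(x).
\end{equation}

\begin{defin}\label{def:weak}
A solution of \eqref{eq:burgers} is a $C^1$ function on $[0,\infty)\times\D$, holomorphic in $z$, which satisfies the equation pointwise. A weak solution of \eqref{eq:pde} is a family of densities $(f(t,\cdot))_{t\ge0}$, with moments continuous in $t$, such that $\Pi_rf$ is a $C^1$ solution of \eqref{eq:pde} for every $r\in(0,1)$.
\end{defin}

In \cite{Offret}, equation \eqref{eq:burgers} itself serves as the weak form of \eqref{eq:pde}. Lemma~\ref{lem:equiv} shows that Definition~\ref{def:weak} gives the same notion.

\subsection{Hydrodynamic PDEs for the density and the moments}

\begin{theo}\label{thm:main}
Suppose that $\upsilon_{L,N}(0,dx)$ converges in probability to a possibly random density $f_0$, with generating function $g_0$. There is a family of densities $(f(t,\cdot))_{t\ge0}$, determined by $f_0$ and almost surely bounded by $1/(2\pi\alpha)$, with the following properties.
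\begin{enumerate}
\item For every $T>0$ and every continuous $\varphi$,
\[
\sup_{0\le t\le T}\left|\int\varphi(x)\,\upsilon_{L,N}(t,dx)-\int\varphi(x)f(t,x)\,dx\right|\longrightarrow0\quad\text{in probability.}
\]
\item Almost surely, its generating function $g(t,z)$ is the unique solution of \eqref{eq:burgers} on $[0,\infty)\times\D$ with initial value $g_0$.
\item Equivalently, $f$ is almost surely the unique weak solution of \eqref{eq:pde} with initial value $f_0$.
\end{enumerate}
\end{theo}

The following complement shows that the theorem also holds when ``weak'' is understood in the sense of distributions. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:flux}
Let $f$ be a weak solution of \eqref{eq:pde} bounded by $1/(2\pi\alpha)$. For every $t>0$,
\begin{equation}\label{eq:fluxbound}
\|\mathcal J_\alpha f(t,\cdot)\|_\infty\le\sin(\pi\alpha)\left(1+\frac{1}{\pi\sqrt t}\right),
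\end{equation}
and, for every $\varphi\in C^1(\Circ)$,
\begin{equation}\label{eq:distrib}
\int\varphi(x)\big(f(t,x)-f(0,x)\big)\,dx=\frac{1}{\alpha\sin(\pi\alpha)}\int_0^t\!\!\int\varphi'(x)\,\mathcal J_\alpha f(s,x)\,dx\,ds.
\end{equation}
\end{prop}

\begin{rem}
Identity \eqref{eq:distrib} alone does not determine the limit, which is why we adopt Definition~\ref{def:weak}. The packed profile $f_0=(2\pi\alpha)^{-1}\mathbf 1_{[-\pi\alpha,\pi\alpha]}$ has $\mathcal J_\alpha f_0=0$ almost everywhere, so it is a stationary solution of \eqref{eq:distrib}. Yet the limit satisfies $m_1(t)=e^{-2\pi^2t}m_1(0)$ by \eqref{eq:ode} below, and $m_1(0)\ne0$.
\end{rem}

\subsection{Sketch of the proof and key lemmas}

Proposition~\ref{prop:drift} suggests that the limiting moments solve
\begin{equation}\label{eq:ode}
m_n'(t)=b_n^\alpha(m(t)),\qquad n\ge1.
\end{equation}
By \eqref{eq:b}, this system is equivalent to the recursion
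\begin{equation}\label{eq:rec}
m_n(t)=e^{-2\pi^2nt}m_n(0)+\int_0^te^{-2\pi^2n(t-s)}\,Q_n^\alpha\big(m_1(s),\dots,m_{n-1}(s)\big)\,ds.
\end{equation}
By induction on $n$, it has exactly one global solution for each initial sequence. If all $|m_j(0)|\le1$, the same induction bounds $|m_n|$ on $[0,T]$ by a constant depending only on $\alpha,n,T$.

The first lemma says that the chain follows \eqref{eq:ode}. We abbreviate $M_n(\Xi(\lfloor L^2t\rfloor))$ to $M_n(t)$.

\begin{lem}\label{lem:approx}
Let $m(t)$ solve \eqref{eq:ode}, with possibly random initial values $|m_j(0)|\le1$. Put $D_n(t)=\max_{j\le n}|M_j(t)-m_j(t)|$. There is a constant $C=C(\alpha,n,T)$ such that, for large $L$,
\[
\E\Big[\sup_{t\le T}D_n(t)\Big]\le C\left(\E[D_n(0)]+|\alpha_L-\alpha|+\frac1L\right).
\]
\end{lem}

The second says that \eqref{eq:ode}, \eqref{eq:burgers} and \eqref{eq:pde} are three forms of one equation.

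\begin{lem}\label{lem:equiv}
Let $g(t,z)=\sum_{n\ge1}m_n(t)z^n$ be continuous on $[0,\infty)\times\D$. Then $g$ solves \eqref{eq:burgers} if and only if $m$ solves \eqref{eq:ode}. If $g$ is the generating function of a family of densities $f$, both conditions are equivalent to $f$ being a weak solution of \eqref{eq:pde}.
\end{lem}

\section{Proofs of the results in Section~\ref{sec:model}}\label{sec:proof2}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Since $q^n-q^{-n}=\pm2in\eps\kappa_n$, the series of the logarithm gives
\[
\frac{q-\theta z}{1-q\theta z}=q\,\frac{1-q^{-1}\theta z}{1-q\theta z}
=\exp\Big(\pm i\eps\Big(1+2\sum_{n\ge1}\kappa_n\theta^nz^n\Big)\Big)
\]
for $|\theta|=1$ and $z\in\D$. Multiplying over the particles and using $N\eps=\pi\alpha_L$ yields the first equality.

The second is the partial fraction expansion of the product. Its poles $z=1/(q\theta_k)$ are simple, and it tends to $q^{-N}$ at infinity. At the $k$th pole, the $k$th numerator equals $q-q^{-1}$, and the other factors equal those of \eqref{eq:a}.
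\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
For $j\ne k$, write $\theta_k/\theta_j=e^{2iy}$ with $y\in\{\eps,2\eps,\dots,\pi-\eps\}$. The $j$th factor of \eqref{eq:a} is $\sin(y\pm\eps)/\sin y\ge0$. It therefore equals its modulus, which is $|q^2\theta_k-\theta_j|/|\theta_k-\theta_j|$.

Hence $a_k^\pm=0$ if the move $(k,\pm)$ is not allowed. Otherwise, $a_k^\pm$ is the factor by which this move multiplies the positive function $\psi(\xi)=\prod_{i<j}|\theta_i-\theta_j|$. Taking $z=0$ in \eqref{eq:partial} gives $\sum_ka_k^\pm=\sin(N\eps)/\sin\eps$, so that
\[
A\psi=\frac{2\sin(N\eps)}{\sin\eps}\,\psi .
\]
A positive eigenvector of an irreducible nonnegative matrix is its Perron--Frobenius eigenvector, and the corresponding eigenvalue is the spectral radius. The claim now follows from \eqref{eq:merw}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
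The move $(k,\pm)$ changes $M_n$ by
\begin{equation}\label{eq:jump}
\frac{\kappa_n}{N}\,(q^n-q^{-n})\,(q\theta_k)^n .
\end{equation}
The coefficient of $z^n$ in \eqref{eq:partial} is $[z^n]e^{\pm iS}=(q-q^{-1})\sum_ka_k^\pm(q\theta_k)^n$. Multiply \eqref{eq:jump} by $a_k^\pm/\rho$ and sum over all moves:
\begin{equation}\label{eq:sum}
PM_n-M_n=\frac{\kappa_n\sin(n\eps)}{N\rho\sin\eps}\,[z^n]\big(e^{iS}+e^{-iS}\big)
=\frac{\kappa_n\sin(n\eps)}{N\sin(\pi\alpha_L)}\,[z^n]\cos S .
\end{equation}
It remains to substitute $\sin(n\eps)=\kappa_n\pi n/L$ and $N=\alpha_LL$, and to compare with \eqref{eq:b}.
\end{proof}

\section{Proofs of the results in Section~\ref{sec:hydro}}\label{sec:proof3}

\subsection{Proofs of Lemmas~\ref{lem:approx} and~\ref{lem:equiv}}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
For $j\le n$, the process
\[
Y_j(\ell)=M_j(\Xi(\ell))-M_j(\Xi(0))-\sum_{p<\ell}(PM_j-M_j)(\Xi(p))
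\]
is a martingale in the filtration of the chain. By \eqref{eq:jump}, one step changes $M_j$ by at most $2\pi j/(LN)$, and centering does not increase a second moment. Doob's inequality gives
\[
\E\Big[\max_{\ell\le L^2T}|Y_j(\ell)|^2\Big]\le4L^2T\left(\frac{2\pi j}{LN}\right)^2=\frac{16\pi^2j^2T}{N^2}.
\]
Put $t_L=\lfloor L^2t\rfloor/L^2$. By Proposition~\ref{prop:drift},
\[
M_j(t)=M_j(0)+\int_0^{t_L}\kappa_j^2\,b_j^{\alpha_L}(M(s))\,ds+Y_j(\lfloor L^2t\rfloor).
\]
On the closed unit polydisk, where $M$ takes its values, $b_j^\alpha$ is bounded and $\kappa_j^2b_j^{\alpha_L}-b_j^\alpha$ is uniformly $\mathcal O(|\alpha_L-\alpha|+L^{-2})$. As $0\le t-t_L\le L^{-2}$ and $N\sim\alpha L$, we obtain
\[
M_j(t)=M_j(0)+\int_0^tb_j^\alpha(M(s))\,ds+R_j(t),
\]
where $R=\max_{j\le n}\sup_{t\le T}|R_j(t)|$ satisfies $\E[R]=\mathcal O(|\alpha_L-\alpha|+1/L)$.

On $[0,T]$, both $(M_1,\dots,M_n)$ and $(m_1,\dots,m_n)$ stay in a fixed deterministic polydisk of $\mathbb C^n$. There the polynomial map $(b_1^\alpha,\dots,b_n^\alpha)$ has a Lipschitz constant $K$ for the maximum norm. Subtracting the integral form of \eqref{eq:ode} gives, path by path,
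\[
D_n(t)\le D_n(0)+R+K\int_0^tD_n(s)\,ds .
\]
Gronwall's lemma yields $\sup_{t\le T}D_n(t)\le e^{KT}(D_n(0)+R)$, and we take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equiv}]
Consider
\[
E(t,z)=g(t,z)-g(0,z)-\int_0^tz\,\partial_z\big[F_\alpha(g(s,z))\big]\,ds .
\]
The integrand is jointly continuous by Cauchy's formula, so $g$ solves \eqref{eq:burgers} if and only if $E\equiv0$. The function $E(t,\cdot)$ is holomorphic and vanishes at $0$. Its $n$th coefficient is $m_n(t)-m_n(0)-\int_0^tb_n^\alpha(m(s))\,ds$. This proves the first equivalence.

Now let $g$ be the generating function of $f$, and let $z=re^{-ix}$, so that $z\partial_z=i\partial_x$. By \eqref{eq:uv}, we have $\re g=\pi\,\Pi_rf-1/2$ and $\im\cos(u-iv)=\sin u\sinh v=\mathcal J_\alpha\Pi_rf$. Therefore
\[
\frac1\pi\re E(t,re^{-ix})=\Pi_rf(t,x)-\Pi_rf(0,x)+\frac{1}{\alpha\sin(\pi\alpha)}\int_0^t\partial_x\mathcal J_\alpha\Pi_rf(s,x)\,ds .
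\]
Thus $f$ is a weak solution if and only if $\re E\equiv0$. Since $E(t,\cdot)$ is holomorphic and vanishes at $0$, this is the same as $E\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $m(t)$ be the solution of \eqref{eq:ode} started from the moments of $f_0$. By the hypothesis, \eqref{eq:compare} and bounded convergence, $\E[D_n(0)]\to0$. Lemma~\ref{lem:approx} then gives
\begin{equation}\label{eq:conv}
\E\Big[\sup_{t\le T}D_n(t)\Big]\longrightarrow0\qquad\text{for all $n$ and $T$.}
\end{equation}

\noindent
{\it The limiting densities.} By a diagonal argument, there is a subsequence along which, almost surely, $M_n(t)\to m_n(t)$ for all $n$ and $t$. Fix such an outcome and a time $t$. The densities $f_{\Xi(\lfloor L^2t\rfloor)}$ take values in $[0,1/(2\pi\alpha_L)]$, and all their Fourier coefficients converge. Hence they converge weakly in $\mathbb L^2$ to a function $f(t,\cdot)$ with moments $m_n(t)$. Testing against indicator functions shows that $f(t,\cdot)$ is a density bounded by $1/(2\pi\alpha)$. It is determined by its moments, hence by $f_0$, and $f(0,\cdot)=f_0$.

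\medskip

\noindent
{\it Convergence.} By \eqref{eq:conv} and \eqref{eq:compare}, point 1 holds for $\varphi(x)=e^{inx}$ with $n\ge1$. By conjugation and linearity, it holds for trigonometric polynomials. These are uniformly dense in the continuous functions, and all the measures involved have mass one, so point 1 follows.

\medskip

\noindent
{\it The equations.} The $m_n(t)$ are continuous and bounded by $1$, so $g$ is continuous on $[0,\infty)\times\D$. By Lemma~\ref{lem:equiv}, $g$ solves \eqref{eq:burgers} and $f$ is a weak solution of \eqref{eq:pde}.

Let $\tilde g$ be any solution of \eqref{eq:burgers} with initial value $g_0$. At $z=0$ the equation reads $\partial_t\tilde g(t,0)=0$, so $\tilde g(t,0)=0$. By Lemma~\ref{lem:equiv}, its Taylor coefficients solve \eqref{eq:ode}, and \eqref{eq:rec} forces $\tilde g=g$. In the same way, any weak solution started from $f_0$ has moments $m_n(t)$, and so equals $f$.\hfill\qedsymbol

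\begin{rem}\label{rem:asym}
If only the moves $(k,+)$ are allowed, the same $\psi$ is a positive right eigenvector, with eigenvalue $\rho/2$, and the jump probabilities are $2a_k^+/\rho$. In \eqref{eq:sum}, $\cos S$ becomes $e^{iS}$, and $F_\alpha$ changes accordingly. The system \eqref{eq:ode} is still triangular, so the proof above applies. Since $\im e^{i(u-iv)}=e^v\sin u$, the limit is the unique weak solution of
\[
\partial_tf+\frac{1}{\alpha\sin(\pi\alpha)}\,\partial_x\Big(\sin(2\pi^2\alpha f)\,e^{2\pi^2\alpha\mathcal Hf}\Big)=0 .
\]
The coefficient of $m_1^2$ in $m_2'$ is now $-4\pi^3\alpha(\cot(\pi\alpha)+i)$, instead of $-4\pi^3\alpha\cot(\pi\alpha)$. Passing to a rotating frame changes only the linear terms of \eqref{eq:ode}, so it cannot turn this equation into \eqref{eq:pde}.
\end{rem}

\subsection{Proof of Proposition~\ref{prop:flux}}

We use the characteristics of \eqref{eq:burgers} and the sign of $\re\mathcal V_\alpha(g)$, both of which appear in \cite{Offret}, together with Harnack's inequality. In \eqref{eq:uv} we have $0\le u\le\pi$. Hence, for $z=re^{-ix}$,
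\begin{equation}\label{eq:dom}
|\mathcal J_\alpha\Pi_rf(t,x)|=\sin u\,|\sinh v|\le\sin u\cosh v=\frac{\sin(\pi\alpha)}{2\pi^2}\,h(t,z),
\qquad\text{with}\quad h=\re\mathcal V_\alpha(g).
\end{equation}
In particular, $h(t,\cdot)$ is a nonnegative harmonic function on $\D$, and $h(t,0)=2\pi^2$.

Fix $t>0$ and $z\in\D$, and put $a=h(t,z)$. Solve $Z'(s)=Z(s)\,\mathcal V_\alpha(g(s,Z(s)))$ backwards from $Z(t)=z$. Since $h\ge0$, the modulus $|Z(s)|$ is nondecreasing in $s$. The solution thus stays in the closed disk of radius $|z|$ and exists down to $s=0$. By Lemma~\ref{lem:equiv}, $g$ solves \eqref{eq:burgers}, so $g(s,Z(s))$ is constant. The point $w=Z(0)$ therefore satisfies
\[
h(0,w)=a\qquad\text{and}\qquad|w|=|z|\,e^{-ta}\le e^{-ta}.
\]
If $a>0$, Harnack's inequality for $h(0,\cdot)$ gives
\[
a\le2\pi^2\,\frac{1+|w|}{1-|w|}\le2\pi^2\left(1+\frac{2}{e^{ta}-1}\right)\le2\pi^2+\frac{4\pi^2}{ta}.
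\]
It follows that $a\le2\pi^2+2\pi/\sqrt t$. By \eqref{eq:dom}, the bound \eqref{eq:fluxbound} holds for $\Pi_rf$, uniformly in $r$.

For each $t$, as $r\uparrow1$, Parseval's identity gives $\Pi_rf\to f$ and $\mathcal H\Pi_rf\to\mathcal Hf$ in $\mathbb L^2$. Hence $\mathcal J_\alpha\Pi_rf\to\mathcal J_\alpha f$ in measure, which proves \eqref{eq:fluxbound}. The classical solution $\Pi_rf$ satisfies \eqref{eq:distrib}. As $1+1/(\pi\sqrt s)$ is integrable on $(0,t)$, dominated convergence, first in $x$ and then in $s$, gives \eqref{eq:distrib} for $f$.\hfill\qedsymbol

\end{document}
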